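\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\pl}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}
\title[The free boundary in the Stefan problem]{On the free boundary of the two-phase Stefan problem under natural structure conditions}
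\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dimension estimate is proved for the free boundary of the two-phase Stefan problem, when the diffusion is only measurable and has $p$-growth, $p\ge2$. At every time, the part of the interface that was not present initially has Hausdorff dimension at most $N-s$, where $s>0$ depends only on $N$, $p$ and the ellipticity. No flatness, monotonicity or non-degeneracy is assumed. It follows that mushy regions are never created, and that the enthalpy is regular and strongly compact if the initial interface is thin. The estimate is qualitatively optimal: a hyperplane can evolve into a fractal of dimension arbitrarily close to $N$. The proofs combine De Giorgi's iteration with a stopping time argument for the heat absorbed at the interface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Stefan problem has two unknowns, the temperature of a material and the interface between its solid and liquid phases. Its weak formulation,
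\begin{equation}\label{Eq:main}
\pl_t\beta(u)-\dvg\A(x,t,u,Du)\ni0\quad\text{ weakly in }E_T:=E\times(0,T],
\end{equation}
hides the second one in the jump of the enthalpy $\beta$. A priori, the interface of a weak solution could have positive volume, or give way to a \emph{mushy region}, where the material is partly melted. Heat sources do produce such regions \cite{Atthey,BMP}.

For the temperature there is a theory that uses only the growth and coercivity of $\A$. Continuity was proved in \cite{CE,DB82,Sacks,Ziemer}. A logarithmic modulus was obtained by Baroni, Kuusi \& Urbano \cite{BKU} in the interior and by Liao \cite{Liao} up to the boundary; see \cite{GLU} for later improvements. One motivation for these estimates is their bearing on the free boundary, as found in \cite{CF} for one phase. With two phases, however, a modulus of continuity does not by itself control the interface, since $u$ may vanish there to arbitrarily high order.

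The known results on the interface ask for more structure. For the Laplacian, Rogers \& Berger \cite{RB} and G\"otz \& Zaltzman \cite{GZ} showed that the mushy region does not grow, and translation invariance with the $L^1$-contraction propagates $BV$ bounds on the enthalpy. Paiano \& Velichkov \cite{PV} recently obtained its $L^1$-continuity in time and estimated the displacement of the interface. The smoothness theory of \cite{ACS} starts from a Lipschitz interface and a non-degeneracy condition. The results of \cite{FRS} concern one phase and rest on the reduction to an obstacle problem, for which non-degeneracy is automatic and yields porosity \cite{KKPS}. None of these mechanisms is available for \eqref{Eq:main}.

The purpose of this note is to show that the structure conditions which make the temperature continuous also make the interface thin. To our knowledge, this is the first estimate on the size of the two-phase free boundary in this generality.

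\subsection{Statement of the results}
Let $E\subset\rr^N$ be open and $\nu>0$. We take $\beta(u)=u$ for $u>0$, $\beta(0)=[-\nu,0]$, and $\beta(u)=u-\nu$ for $u<0$. The Carath\'eodory function $\A$ is subject to
\begin{equation}\label{Eq:structure}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad |\A(x,t,u,\xi)|\le C_1|\xi|^{p-1},\qquad p\ge2.
\end{equation}
We call $\{N,p,C_o,C_1\}$ the data. Solutions are defined in Section~\ref{S:def}. Their enthalpy is written as $u-\nu\chi$, so that $\chi\in[0,1]$ is the \emph{solid fraction}.

A cube is \emph{liquid} at time $t$ if $\chi(\cdot,t)=0$ a.e.\ in it, \emph{solid} if $\chi(\cdot,t)=1$ a.e.\ in it, and \emph{pure} in either case. The \emph{free boundary} is the relatively closed set
\[
\Gamma(t):=\{x\in E:\text{ no cube centered at $x$ is pure at time }t\}.
\]
It contains the topological boundary between the phases and, up to a null set, the mushy region $[0<\chi(\cdot,t)<1]$. Set $d(x,t):=\dist(x,\Gamma(t))$.

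\begin{theorem}\label{Thm:1}
There exists $s\in(0,1]$, depending only on the data, with the following property. Let $(u,\chi)$ be a weak solution to \eqref{Eq:main}--\eqref{Eq:structure}. For every compact $F\subset E$ there is $C>0$, such that for all $t\in(0,T]$ and $0<r<\rho\le1$,
\begin{equation}\label{Eq:thm}
\Big|\Big\{x\in F:\ d(x,t)<r,\ \sup_{0\le\tau\le t}d(x,\tau)>\rho\Big\}\Big|\le C\Big(\frac r\rho\Big)^s.
\end{equation}
In particular,
\[
\dim_{\mathcal H}\big(\Gamma(t)\setminus\Gamma(\tau)\big)\le N-s\quad\text{ for all }0\le\tau<t\le T.
\]
The constant $C$ depends on the data, $\nu$, $T$, $F$, $E$, and on a bound and a modulus of continuity for $u$ near $F$.
\end{theorem}

Nothing is assumed here on the initial state. When the initial interface is thin, we obtain the following.

\begin{corollary}\label{Cor:1}
Suppose, for some $\alpha>0$, that $|[d(\cdot,0)<\rho]\cap F|\le C_F\rho^\alpha$ for all compact $F\subset E$ and $\rho\in(0,1)$. Let $\sigma=\alpha s/(\alpha+s)$. Then $\chi(\cdot,t)$ is a characteristic function for every $t$, and for small $r$ and $|h|$, uniformly in $t\in[0,T]$,
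\[
|[d(\cdot,t)<r]\cap F|\le Cr^\sigma,\qquad\int_F|\chi(x+h,t)-\chi(x,t)|\dx\le C|h|^\sigma.
\]
The enthalpies of a family of such solutions, with common data, $\nu$, $\alpha$, $C_F$, and locally equibounded, equicontinuous temperatures, are precompact in $C([0,T];L^1_{\loc}(E))$. The function $\A$ may vary within the family.
\end{corollary}

The next result says that the state of a particle can change only by becoming pure.

\begin{theorem}\label{Thm:2}
Let $(u,\chi)$ be a weak solution to \eqref{Eq:main}--\eqref{Eq:structure} and $0\le t_1<t_2\le T$. Then
\[
\chi(\cdot,t_2)=\chi(\cdot,t_1)\quad\text{ a.e. in }\Gamma(t_2).
\]
Hence the mushy region is non-increasing up to null sets, and the enthalpy is stationary in it. Moreover, there is $n\in L^1_{\loc}(E)$, such that along any increasing finite sequence of times, $\chi(x,\cdot)$ changes its value at most $n(x)$ times, for a.e.\ $x$.
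\end{theorem}

As with the H\"older exponent in De Giorgi's theorem, $s$ must degenerate with the ellipticity.

\begin{theorem}\label{Thm:3}
Let $N\ge2$, $p\ge2$ and $d_o<N$. There exist $\A$ satisfying \eqref{Eq:structure} for some $C_o,C_1>0$, a time $T_*>0$, and a weak solution in $\rr^N\times(0,\infty)$ with $u(x,0)=x_N$, such that $\dim_{\mathcal H}\Gamma(t)>d_o$ for all $t\ge T_*$.
\end{theorem}

\begin{remark}\upshape
The results are local and need no boundary condition. The exponent $s$ is not explicit, and the range $p<2$ is not treated.
\end{remark}

\subsection{Definition of solution}\label{S:def}
A weak solution is a pair $(u,\chi)$ of measurable functions, with
\[
u\in C(E\times[0,T])\cap L^p\big(0,T;W^{1,p}_{\loc}(E)\big)
\]
and $u-\nu\chi\in\beta(u)$ a.e.\ in $E$ for every $t$, such that
\[
\int_E(u-\nu\chi)\z\dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_E\big[-(u-\nu\chi)\pl_t\z+\A(x,t,u,Du)\cdot D\z\big]\dx\dt=0
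\]
for all $0\le t_1<t_2\le T$ and all Lipschitz $\z$ with compact support in $x$. Thus $t\mapsto\chi(\cdot,t)$ is weakly continuous, and the times at which a given cube is pure form a closed set.

No time derivative is required, but continuity of $u$ is part of the definition. The solutions considered in \cite{BKU,Liao}, and the limits of regularized problems constructed there, are continuous, and those works quantify the modulus that enters \eqref{Eq:thm}.

\subsection{The approach}
The functions $u_\pm$ are sub-solutions of an equation of $p$-Laplace type, a fact exploited for the Laplacian in \cite{KM}. Their Riesz measures $\mu^\pm$ record the heat that the interface absorbs from, or releases to, the two phases. We use $\mu=\mu^++\mu^-$ as a clock in place of time. Since $\mu$ is locally finite, no lower bound on $|u|$ is ever needed.

The first step is a De Giorgi type lemma. If a cube is exposed to a unit amount of positive temperature, over however long a time, and $\mu$ is small there, then the cube ends up entirely liquid.

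In the second step, each dyadic cube is charged with the mass of $\mu$ received since it was last pure. We show that the square root of this charge decays in the mean from one scale to another. The use of a square root to convert uneven distribution into decay comes from Bourgain's theorem on harmonic measure \cite{Bourgain}; see \cite{BG} for the caloric case. The main difficulty is specific to two phases: a large charge may consist of $\mu^+$ and $\mu^-$ cancelling each other without any motion of the interface. We deal with it by following the connected components of the region that will become pure again.

\section{Preliminary estimates}
We write $K_\rho(x)$ for the cube of center $x$ and side $2\rho$, and $\lambda Q$ for the concentric dilate of a cube $Q$. Dyadic cubes are half-open. The letter $\gm$ denotes constants that depend only on the data.

\subsection{Reductions and the measures $\mu^\pm$}
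Where $Du\ne0$, put $\mathbf n=Du/|Du|$ and $\mathbf a=\A(x,t,u,Du)/|Du|^{p-1}$; elsewhere put $\mathbf a=\mathbf n=e_1$. The matrix
\[
\mathbb M=\frac{\mathbf a\otimes\mathbf a}{\mathbf a\cdot\mathbf n}+\mathbb I-\mathbf n\otimes\mathbf n
\]
is symmetric, bounded and uniformly positive, and $\mathbb M\mathbf n=\mathbf a$. Hence the field
\begin{equation}\label{Eq:A}
(x,t,\xi)\mapsto\Big(\frac{\mathbb M\xi\cdot\xi}{\mathbf a\cdot\mathbf n}\Big)^{\frac{p-2}2}\mathbb M\xi
\end{equation}
agrees with $\A(x,t,u,Du)$ at $\xi=Du$. It is odd, $(p-1)$-homogeneous and strictly monotone in $\xi$, and it satisfies \eqref{Eq:structure} with constants determined by the data. From now on $\A(\xi)$ denotes this field. Replacing $u$ by $u(x,\nu^{2-p}t)/\nu$, we assume $\nu=1$. The class of solutions is invariant under $(x,t)\mapsto(\rho x,\rho^pt)$ and under $(u,\chi)\mapsto(-u,1-\chi)$.

In the open set $[u>0]$, the function $u$ solves
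\begin{equation}\label{Eq:p}
\pl_tv-\dvg\A(Dv)=0.
\end{equation}
So $(u-k)_+$ is a sub-solution of \eqref{Eq:p} in $E_T$ for each $k>0$. Letting $k\to0$, the same holds for $u_+$, and likewise for $u_-$. Therefore
\[
\mu^\pm:=\dvg\A(Du_\pm)-\pl_tu_\pm,\qquad\mu:=\mu^++\mu^-
\]
are non-negative Radon measures. For $I=[t_1,t_2]$ and Lipschitz $\z=\z(x)\ge0$ with compact support,
\begin{align}
\iint_{E\times I}\z\dd\mu^\pm&\le\int_Eu_\pm(\cdot,t_1)\z\dx+\gm\iint_{E\times I}|Du_\pm|^{p-1}|D\z|\dx\dt,\label{Eq:mass}\\
\chi(\cdot,t_2)-\chi(\cdot,t_1)&=(\mu^--\mu^+)(\,\cdot\times I)\quad\text{ as measures on }E.\label{Eq:balance}
\end{align}
Since $u$ is continuous, $\mu^\pm$ do not charge time slices. By \eqref{Eq:mass} and the energy estimate for sub-solutions, $\mu(F\times[0,T])$ is bounded in terms of the data, $T$, $F$, $E$ and a local bound for $u$. Testing with functions of the solution is justified throughout by Steklov averages.

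We use three known facts on continuous, non-negative functions.

\smallskip\noindent\emph{Sup-estimate} (\cite[Chapter~V, Theorem~4.1]{DB}; \cite{Tru} for $p=2$). There is $L$, depending only on the data, such that a sub-solution $v$ of \eqref{Eq:p} with $v(x_o,t_o)=k>0$ satisfies
\begin{equation}\label{Eq:sup}
k\le\gm\int_{t_o-Lk^{2-p}}^{t_o}\int_{K_{1/2}(x_o)}v^{p-1}\dx\dt,
\end{equation}
provided this cylinder lies in its domain.

\smallskip\noindent\emph{Harnack's inequality} (\cite[Chapter~5, Theorem~1.1]{DGV}; \cite{Tru} for $p=2$). There are $b_o,\gm_H>0$, depending only on the data, such that a solution $w$ of \eqref{Eq:p} with $w(x_o,t_o)=k>0$ satisfies
\begin{equation}\label{Eq:Harnack}
w\big(\cdot,t_o+\theta\rho^p\big)\ge k/\gm_H\quad\text{ in }K_\rho(x_o),\qquad\theta=(b_o/k)^{p-2},
\end{equation}
provided $K_{4\rho}(x_o)\times\{|t-t_o|\le\theta(4\rho)^p\}$ lies in its domain. We enlarge $L$ so that $L>28^pb_o^{p-2}$.

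\smallskip\noindent\emph{Existence} \cite{KKP}. For continuous data on the parabolic boundary of a cylinder over a cube, \eqref{Eq:p} has a solution that attains them continuously.

\subsection{Flux estimates}
The size of the temperature may vary wildly in time. The following lemma selects intrinsic time windows that carry the whole integral of its $(p-1)$-th power.

\begin{lemma}\label{Lm:select}
Let $f\ge0$, $f\not\equiv0$, be continuous on a compact interval $I$. There exist a positive Lipschitz function $\Lambda\ge f$ with $|\Lambda'|\le\Lambda^{p-1}$, and finitely many $s_j\in I$ with $k_j:=f(s_j)>0$, such that the intervals $W_j:=\{|t-s_j|\le Lk_j^{2-p}\}$ are disjoint and contained in $I$, and
\[
\int_I\Lambda^{p-1}\dt\le\gm\Big(\sum_jk_j+\max_If\Big).
\]
\end{lemma}
\begin{proof}
Let $\Phi(k,\tau)$ solve $\pl_\tau\Phi=-a\Phi^{p-1}$, $\Phi(k,0)=k$, where $a=2^{-p}/L$. Define
\[
\Lambda(t)=\max_{\tau\in I}\Phi\big(f(\tau),|t-\tau|\big),\qquad t\in\rr.
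\]
The semigroup property gives $\Lambda(t)\ge\Phi(\Lambda(\tau),|t-\tau|)$ for all $t,\tau$. Hence $|\Lambda'|\le a\Lambda^{p-1}$, and the maximum above is attained at a \emph{contact point}, where $\Lambda(\tau)=f(\tau)$. On the window $|t-\tau|\le Lf(\tau)^{2-p}$ of a contact point, $\Lambda$ stays within a factor $2$ of $f(\tau)$.

Choose a maximal disjoint family $\{W_j\}$ of such windows. It is finite, because their lengths are bounded below. The window of any contact point $\tau$ meets some $W_j$, so that $k_j/4\le f(\tau)\le4k_j$ and $|\tau-s_j|\le\gm k_j^{2-p}$. Thus
\[
\Lambda(t)\le\max_j\Phi\big(4k_j,(|t-s_j|-\gm k_j^{2-p})_+\big).
\]
As $\int_0^\infty\Phi(k,\tau)^{p-1}\dd\tau=k/a$, we get $\int\Lambda^{p-1}\dt\le\gm\sum k_j$. Finally, discard the windows, at most two, that are not contained in $I$.
\end{proof}

Until the end of Section~\ref{S:DG}, we let $I=[t_1,t_2]$ be an interval of arbitrary length, assume $|u|\le\om\le1$ in $K_{32}\times I$, and set
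\[
X^\pm:=\iint_{K_2\times I}u_\pm^{p-1}\dx\dt.
\]

\begin{lemma}\label{Lm:flux}
There holds
\begin{equation}\label{Eq:flux}
\iint_{K_{4/3}\times I}|Du_\pm|^{p-1}\dx\dt\le\gm(X^\pm+\om).
\end{equation}
Suppose in addition that $X^-\le1$ and $1\le\rho<\rho+\dl\le\frac32$, and that $\int_{K_{\rho+\dl}}\chi(\cdot,t)\dx$ is at most $y$ for all $t\in I$ and at most $y_*\le y$ for $t=t_1$. Then
\begin{equation}\label{Eq:step}
\sup_{t\in I}\int_{K_\rho}\chi(\cdot,t)\dx+\mu^+(K_\rho\times I)\le\frac{\gm}{\dl^{p+3}}\,y^{\frac1p}\big(y^{1+\frac2N}+y_*\big)^{1-\frac1p}.
\end{equation}
\end{lemma}
\begin{proof}
By symmetry we work with $v=u_-$. Apply Lemma~\ref{Lm:select} to $f(t)=\max_{\overline K_{3/2}}v(\cdot,t)$; if $f\equiv0$, the flux terms below vanish. By \eqref{Eq:sup}, the measure $\dd\lambda=\Lambda^{p-1}\dt$ satisfies $\lambda(I)\le\gm(X^-+\om)$.

Set $z=v/\Lambda\in[0,1]$. Test the sub-solution $v$ with $\z^pv/\Lambda$, where $\z=\z(x)$ is a cutoff function supported in $K_{3/2}$. Since $|\Lambda'|\le\Lambda^{p-1}$ and $z^p\le z^2$, we obtain
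\begin{equation}\label{Eq:energy}
\iint\z^p|Dz|^p\dx\dd\lambda\le\gm\iint\big(\z^p+|D\z|^p\big)z^2\dx\dd\lambda+\gm\int\z^pv(\cdot,t_1)\dx.
\end{equation}
As $|Dv|^{p-1}\dt=|Dz|^{p-1}\dd\lambda$, H\"older's inequality gives \eqref{Eq:flux}.

Under the additional hypotheses, $\lambda(I)\le\gm$, $v\le\chi$, and $|[v(\cdot,t)>0]\cap K_{\rho+\dl}|\le y$. The Sobolev inequality $\int|g|^p\le\gm|[g\ne0]|^{p/N}\int|Dg|^p$ for $g=\z z$, together with \eqref{Eq:energy}, shows that the integral of $z^p$ over $K_{\rho+2\dl/3}\times I$ is at most $\gm\dl^{-p}y^{1+p/N}$. By H\"older's inequality, that of $z^2$ is at most $\gm\dl^{-2}y^{1+2/N}$. A second use of \eqref{Eq:energy} and of H\"older's inequality yields
\[
\iint_{K_{\rho+\dl/3}\times I}|Dv|^{p-1}\dx\dt\le\gm y^{\frac1p}\big(\dl^{-p-2}y^{1+\frac2N}+y_*\big)^{1-\frac1p}.
\]
Now \eqref{Eq:step} follows from \eqref{Eq:balance} and from \eqref{Eq:mass} for $\mu^-$.
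\end{proof}

\begin{lemma}\label{Lm:persist}
There is $\epsilon_o>0$, depending only on the data, such that if $K_2$ is liquid at time $t_1$ and $X^-,\om\le\epsilon_o$, then $K_1$ is liquid at all times in $I$.
\end{lemma}
\begin{proof}
Let $y_n=\sup_I\int_{K_{\rho_n}}\chi\dx$, with $\rho_n=1+2^{-n-2}$. By \eqref{Eq:mass}, \eqref{Eq:balance} and \eqref{Eq:flux}, $y_0\le\gm\epsilon_o$. By \eqref{Eq:step} with $y_*=0$, we have $y_{n+1}\le\gm^{n+1}y_n^{1+1/N}$. Hence $y_n\to0$ if $\epsilon_o$ is small.
\end{proof}

\section{A De Giorgi type lemma for the phases}\label{S:DG}
We first show that a large $X^+$ forces $u$ to be positive on most of $K_4$ during suitable windows, unless $\mu^+$ is large.

\begin{lemma}\label{Lm:windows}
There exist finitely many disjoint intervals $W_j\subset I$, numbers $h_j>0$, and intervals $V_j\subset W_j$ of length $c_1h_j^{2-p}$, with $c_1>0$ depending only on the data, such that $X^+\le\gm(\sum_jh_j+\om)$ and
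\begin{equation}\label{Eq:good}
\big|[u_+(\cdot,t)<h_j]\cap K_4\big|\le\frac{\mu^+(K_{32}\times W_j)}{h_j}\quad\text{ for all }t\in V_j.
\end{equation}
Consequently, for every cube $K'\subset K_4$ of side at least $2$,
\begin{equation}\label{Eq:chain}
X^\pm\le\gm\Big(\iint_{K'\times I}u_\pm^{p-1}\dx\dt+\mu(K_{32}\times I)+\om\Big).
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{Lm:select} to $f(t)=\max_{\overline K_2}u_+(\cdot,t)$, and pick $x_j\in\overline K_2$ with $u(x_j,s_j)=k_j$. Let $w$ solve \eqref{Eq:p} in $K_{32}\times W_j$, with $w=u_+$ on the parabolic boundary. Test the difference of the equations with Lipschitz approximations of $\operatorname{sign}(w-u_+)_\pm$ that vanish where $|w-u_+|$ is small. By the monotonicity of $\A$,
\[
w\ge u_+\quad\text{ and }\quad\int_{K_{32}}(w-u_+)(\cdot,t)\dx\le\mu^+(K_{32}\times W_j)\quad\text{ for }t\in W_j.
\]
Set $k_j'=w(x_j,s_j)\ge k_j$ and $h_j=k_j'/(2\gm_H)$. By \eqref{Eq:Harnack} with $\rho\in[6,7]$, we have $w\ge2h_j$ in $K_4\times V_j$, where
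\[
V_j=s_j+(b_o/k_j')^{p-2}[6^p,7^p].
\]
Chebyshev's inequality gives \eqref{Eq:good}, and Lemma~\ref{Lm:select} gives the bound on $X^+$.

For each $j$, either $h_j\le\mu^+(K_{32}\times W_j)$, or \eqref{Eq:good} implies $\iint_{K'\times V_j}u_+^{p-1}\dx\dt\ge c_1h_j$. Summation proves \eqref{Eq:chain}.
\end{proof}

\begin{proposition}\label{Prop:DG}
The constant $\epsilon_o$ can be reduced, in terms of the data, so that the following holds. If
\[
\om\le\epsilon_o,\qquad\mu(K_{32}\times I)\le\epsilon_o,\qquad X^+\ge1,
\]
then $X^-<1$, and $K_1$ is liquid at time $t_2$.
\end{proposition}
\begin{proof}
For small $\epsilon_o$, Lemma~\ref{Lm:windows} gives $\sum h_j\ge2c$, with $c>0$ depending only on the data. Let $\mathcal G_0$ be the set of indices with $\mu^+(K_{32}\times W_j)\le\epsilon_oh_j/c$. Then $\sum_{\mathcal G_0}h_j\ge c$. As $[\chi>0]\subset[u_+=0]$, estimate \eqref{Eq:good} gives $\int_{K_4}\chi\dx\le\epsilon_o/c$ at some time. By \eqref{Eq:balance},
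\[
\int_{K_4}\chi(\cdot,t)\dx\le\gm\epsilon_o\quad\text{ for all }t\in I.
\]
If $X^-\ge1$, the same bound would hold for $1-\chi$, which is impossible. Thus $X^-<1$.

Set $\rho_n=1+2^{-n-1}$ and $\ell_n=\frac12+2^{-n-1}$. Let $V_{j,n}$ be the final portion of $V_j$ of length $\ell_n|V_j|$. We construct sets $\mathcal G_n\subset\mathcal G_0$ with $\sum_{\mathcal G_n}h_j\ge2^{-n}c$, and times $\tau_n\in I$, such that for all $j\in\mathcal G_n$ we have $V_{j,n}\subset[\tau_n,t_2]$ and
\begin{align}
\int_{K_{\rho_n}}\chi(\cdot,t)\dx&\le y_n\quad\text{ for }t\in[\tau_n,t_2],\label{Eq:i}\\
\mu^+(K_{\rho_n}\times V_{j,n})&\le y_nh_j,\label{Eq:ii}\\
\big|[u_+<\ell_nh_j]\cap(K_{\rho_n}\times V_{j,n})\big|&\le y_n|V_j|,\label{Eq:iii}
\end{align}
where $y_0=\gm\epsilon_o$ and $y_{n+1}=\gm^{n+1}y_n^{1+1/N}$. We take $\epsilon_o$ so small that $y_n\le1$ and $y_n\to0$. The case $n=0$ holds with $\tau_0=t_1$.

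Suppose the claim holds for $n$. Let $\tilde\rho_n=\frac12(\rho_n+\rho_{n+1})$, and let $\widetilde V_{j,n}$ be the final portion of $V_j$ of length $\frac12(\ell_n+\ell_{n+1})|V_j|$. For $j\in\mathcal G_n$ consider $v(x,t)=u_+(x,h_j^{2-p}t)/h_j$. This scaling turns $V_j$ into an interval of length $c_1$ and divides the mass of $\mu^+$ by $h_j$.

Let $\z$ be a cutoff function that vanishes on the parabolic boundary of the image of $K_{\rho_n}\times V_{j,n}$ and equals one on the image of $K_{\tilde\rho_n}\times\widetilde V_{j,n}$. Test with $(\ell_n-v)_+\z^p$. The measure term is controlled by \eqref{Eq:ii}, and the other terms by \eqref{Eq:iii}. For $g=(\ell_n-v)_+\z^{p/2}$ we find
\[
\sup_t\int g^2\dx+\iint|Dg|^p\dx\dt\le\gm^{n+1}y_n.
\]
The parabolic Sobolev imbedding \cite[Chapter~I, Proposition~3.1]{DB} bounds $\iint g^{p(N+2)/N}$ by $\gm^{n+1}y_n^{1+p/N}$. Hence
\begin{equation}\label{Eq:gain}
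\big|[u_+<\ell_{n+1}h_j]\cap(K_{\tilde\rho_n}\times\widetilde V_{j,n})\big|\le\gm^{n+1}y_n^{1+\frac pN}|V_j|.
\end{equation}
This proves \eqref{Eq:iii} for $n+1$.

Use \eqref{Eq:gain} for the earliest window in $\mathcal G_n$. It provides $\tau_{n+1}\in\widetilde V_{j,n}\setminus V_{j,n+1}$ such that
\[
\int_{K_{\tilde\rho_n}}\chi(\cdot,\tau_{n+1})\dx\le\gm^{n+1}y_n^{1+\frac pN}.
\]
This time is later than $\tau_n$ and precedes $V_{i,n+1}$ for every $i\in\mathcal G_n$. By \eqref{Eq:i} and \eqref{Eq:step} on $[\tau_{n+1},t_2]$,
\[
\sup_{[\tau_{n+1},t_2]}\int_{K_{\rho_{n+1}}}\chi\dx+\mu^+\big(K_{\rho_{n+1}}\times[\tau_{n+1},t_2]\big)\le\gm^{n+1}y_n^{1+\frac1N}.
\]
This gives \eqref{Eq:i} for $n+1$. Finally, the windows are disjoint. After enlarging $\gm$ in the definition of $y_{n+1}$, the indices that violate \eqref{Eq:ii} for $n+1$ therefore have total weight $\sum h_j\le2^{-n-1}c$. We remove them to form $\mathcal G_{n+1}$.

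Letting $n\to\infty$ in \eqref{Eq:i} at $t=t_2$ completes the proof.
\end{proof}

The next corollary is stated at an arbitrary scale. It is the form in which the proposition will mostly be used.

\begin{corollary}\label{Cor:key}
Let $Q$ be a cube of side $l$, with $|u|\le\epsilon_o$ in $32Q\times I$. If $Q$ is not liquid at any time in $(t_1,t_2]$, then
\begin{equation}\label{Eq:key}
\iint_{Q\times I}\Big(\frac{u_+^{p-1}}{l^p}+\frac{|Du_+|^{p-1}}{l}\Big)\dx\dt\le\gm\big(\mu(32Q\times I)+|Q|\big).
\end{equation}
If $Q$ is not pure at any such time, the same holds with $|u|$ in place of $u_+$.
\end{corollary}
\begin{proof}
Scale $Q$ to $K_1$. Split $I$ into intervals on each of which $X^+=1$, and a remainder on which $X^+<1$. By Proposition~\ref{Prop:DG}, $\mu$ has mass more than $\epsilon_o$ over $K_{32}$ in each interval of the first kind. This bounds $X^+$, and \eqref{Eq:flux} bounds the gradient. The last claim follows by symmetry.
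\end{proof}

\section{Reduction of the free boundary}
Let $Q$ be a dyadic cube such that $3Q\Subset E$ is pure at time $t_1$, and let $I=[t_1,t_2]$. For a dyadic cube $q\subset Q$, let $t_q$ be the last time in $I$ at which $3q$ is pure. Define
\[
\phi(q):=\Big(1+\frac{\mu(q\times[t_q,t_2])}{|q|}\Big)^{\frac12}\ \text{ if }t_q<t_2,\qquad\phi(q):=0\ \text{ if }t_q=t_2.
\]
Denote by $\phi_\ell$ the mean of $\phi(q)$ over the descendants of $Q$ of generation $\ell$. If $q'\subset q$, then $t_{q'}\ge t_q$. By Jensen's inequality, $\phi_\ell$ is non-increasing in $\ell$.

\begin{proposition}\label{Prop:decay}
There exist $\ell\in\mathbb N$ and $c\in(0,1)$, depending only on the data, such that if $|u|\le\epsilon_o$ in $3Q\times I$, then
\[
\phi_\ell\le(1-c)\sqrt{1+D},\qquad\text{where }D:=\mu(Q\times I)/|Q|.
\]
\end{proposition}

We shall find $D_o$ and a pair $(\ell,c)$ that works for $D\ge D_o$, and another pair that works for $D\le D_o$. By the monotonicity of $\phi_\ell$, the larger $\ell$ and the smaller $c$ then work for all $D$.

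We may assume that $Q$ has side $1$. Put $\ve=2^{-\ell}$ and call the descendants of side $\ve$ \emph{cells}. Let $\bar\mu$ be the restriction of $\mu$ to the union of the sets $q\times[t_1,t_q]$ over all cells, and let $R$ be its total mass. This is the part of $\mu$ that $\phi$ forgets. The mean of $\phi(q)^2$ is at most $1+D-R$. So, if the conclusion fails for $(\ell,c)$, expanding the square gives
\begin{equation}\label{Eq:var}
R+\ve^N\sum_q\big(\phi(q)-\sqrt{1+D}\big)^2\le2c(1+D).
\end{equation}
We always take $c\le\ve^N/32$. Then every cell satisfies
\begin{equation}\label{Eq:uniform}
\big|\phi(q)-\sqrt{1+D}\big|\le\tfrac14\sqrt{1+D},\qquad\mu(q\times I)\le2(1+D)|q|.
\end{equation}
It remains to contradict \eqref{Eq:var}--\eqref{Eq:uniform} in each of the two cases.

\subsection{The case $D\le D_o$}
Let $D_o$ be given, and assume by symmetry that $3Q$ is solid at time $t_1$. If $3q$ is liquid at some time, for some cell $q$, then $R\ge\ve^N$ by \eqref{Eq:balance}. This contradicts \eqref{Eq:var} once $2c(1+D_o)<\ve^N$.

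Otherwise, \eqref{Eq:key} applies to $3q$ for each cell $q\subset\frac12Q$. Summing,
\[
\iint_{\frac12Q\times I}u_+^{p-1}\dx\dt\le\gm\ve^p(1+D_o).
\]
For $\ve$ small in terms of $D_o$, Lemma~\ref{Lm:persist}, with the phases exchanged, shows that $\frac1{16}Q$ is solid at time $t_2$. Then $\phi(q)=0$ for some cell, contrary to \eqref{Eq:uniform}.

\subsection{The case $D\ge D_o$}
We take $D_o\ge7$. Then \eqref{Eq:var}--\eqref{Eq:uniform} give $R\le4cD$ and
\begin{equation}\label{Eq:two-sided}
\mu\big(\tfrac18Q\times I\big)\ge\tfrac128^{-N}D,\qquad\mu(S\times I)\le\gm D|S|
\end{equation}
for every cube $S\subset Q$ of side at least $\ve$. We shall contradict the first inequality. Small parameters will be chosen in the order $\dl,\eta,\ve,c,1/D_o$, with $\dl$ dyadic. From now on only cells in $\frac12Q$ are considered. The dyadic cubes of side $\dl$ in $\frac14Q$ are called \emph{blocks}.

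\smallskip\noindent\emph{Step 1: periods.}
Let $\tau_q$ be the last time in $I$ at which $36q$ is pure. Every dyadic cube $q'$ of side $\ve$ that meets $32q$ has $3q'\subset36q$. Hence
\begin{equation}\label{Eq:forgot}
\mu=\bar\mu\quad\text{ on }32q\times[t_1,\tau_q].
\end{equation}
Let $U_t$ be the family of cells with $\tau_q>t$. Two cells are adjacent if their closures meet. Two blocks, possibly equal, are \emph{linked} at time $t$ if all their cells belong to one connected component of $U_t$. As $U_t$ decreases, so does the set of linked pairs. Hence $[t_1,t_2)$ splits into at most
\[
M:=1+\dl^{-2N}
\]
intervals $[a,b)$, called \emph{periods}, on which this set is constant. The point is that $M$ does not depend on $\ve$.

Fix a period. Let $Z$ be the union of the closed cells with $\tau_q\le a$. Let $\Sigma$ be the set of points of $\frac38Q$ within distance $10^3\ve$ of $Z$; in this section distances are taken in the maximum norm. For $x\in\Sigma$, the cube $K_{1100\ve}(x)$ is not pure at any time in $(a,b]$.

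\smallskip\noindent\emph{Step 2: little mass lies near $Z$.}
We claim that if $\ve$ is small in terms of $\eta$, and $D\ge1/\eta$, then
\begin{equation}\label{Eq:Sigma}
\mu(\Sigma\times[a,b])\le\gm\eta D.
\end{equation}
Fix a large power of four $m\ge\eta^{-2}$, then $n$ with $(1-m^{-N})^n\le\eta$, and require $1100\ve\le m^{-n-1}$. Consider the dyadic cubes $P\subset\frac12Q$ of side $l=m^{-i}$, $1\le i\le n$. Call $P$ \emph{full} if each of its dyadic subcubes $S$ of side $l/m$ meets $\Sigma$.

If $P$ is full, none of the cubes $3S$ is pure in $(a,b]$. By Corollary~\ref{Cor:key} and \eqref{Eq:two-sided},
\[
\iint_{P\times[a,b]}|Du|^{p-1}\dx\dt\le\gm\frac lmD|P|.
\]
Use \eqref{Eq:mass} with a cutoff function in $P$ that equals one outside a boundary layer of width $l/\sqrt m$. In the layer use \eqref{Eq:two-sided}. This gives
\[
\mu(P\times[a,b])\le\gm\big(1+D/\sqrt m\big)|P|\le\gm\eta D|P|.
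\]
Thus the maximal full cubes contribute at most $\gm\eta D$.

A cube that is not full has a subcube which misses $\Sigma$. So the rest of $\Sigma$ is covered by cubes of side $m^{-n-1}$ with total volume at most $(1-m^{-N})^n\le\eta$. Another use of \eqref{Eq:two-sided} proves \eqref{Eq:Sigma}.

\smallskip\noindent\emph{Step 3: each component carries one sign.}
Split each period into intervals $J$, called \emph{episodes}, with $\bar\mu(Q\times J)\le\epsilon_o(\ve/2)^N$. Altogether, $M+\gm\ve^{-N}R$ episodes suffice. Below, $C_\ve$ denotes constants depending on $\ve$ and the data.

Fix an episode $J\subset[a,b]$, and a connected component $G'$ of the family of cells with $\tau_q\ge b$. Scale any $q\in G'$ to $K_1$. By \eqref{Eq:forgot}, the smallness conditions of Proposition~\ref{Prop:DG} hold on $J$. So, for one chosen cell, one of $X^\pm$ is less than $1$. By \eqref{Eq:chain}, this bound passes from a cell to an adjacent one, up to a constant. In view of \eqref{Eq:flux}, there is a sign $\varsigma\in\{+,-\}$ such that
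\begin{equation}\label{Eq:weak}
\iint_{q\times J}|Du_\varsigma|^{p-1}\dx\dt\le C_\ve\quad\text{ for all }q\in G'.
\end{equation}

Call a block \emph{alive} if all its cells lie in $U_a$, and \emph{dead} otherwise. Let $G$ be a component of $U_a$, identified with the union of its cells. The alive blocks in $G$ are pairwise linked at time $a$, and hence throughout $[a,b)$. So they all lie in a single $G'$. Consequently there is a sign $\varsigma=\varsigma(G,J)$ for which \eqref{Eq:weak} holds on all cells of all alive blocks in $G$. If $G$ contains no alive block, we choose the sign arbitrarily.

\smallskip\noindent\emph{Step 4: heat balance in each component.}
Let $\z$ be a cutoff function supported in $\frac14Q$ and equal to one in $\frac18Q$. Let $\psi=\min\{1,\dist(\cdot,Z)/\ve\}$. In the interior of $\frac12Q$, the boundary of $G$ lies in $Z$. So $\z\psi\mathbf 1_G$ is Lipschitz, and these functions add up to $\z\psi$.

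By \eqref{Eq:balance}, the integrals of $\z\psi$ over $G\times J$ against $\mu^+$ and $\mu^-$ differ by at most $|G|$. We may therefore estimate both through the sign $\varsigma$. By \eqref{Eq:mass},
\[
\iint_{G\times J}\z\psi\dd\mu\le3|G|+\gm\iint_{G\times J}|Du_\varsigma|^{p-1}|D(\z\psi)|\dx\dt.
\]
The alive blocks contribute at most $C_\ve$. Let $\mathcal D$ be the union of the dead blocks, and $\mathcal B$ the union of the cells in $\frac14Q$ that touch $Z$. Sum over $G$ and over the $n_{a,b}$ episodes of the period. Since $\z(1-\psi)$ vanishes outside $\Sigma$,
\begin{align*}
\mu\big(\tfrac18Q\times[a,b]\big)\le{}&C_\ve n_{a,b}+\mu(\Sigma\times[a,b])\\
&+\gm\iint_{\mathcal D\times[a,b]}|Du|^{p-1}\dx\dt+\frac\gm\ve\iint_{\mathcal B\times[a,b]}|Du|^{p-1}\dx\dt.
\end{align*}
For a dead block $P$, the cube $3P$ is not pure at any time in $(a,b]$. The same is true of $38q$ for a cell $q\subset\mathcal B$, and $32\cdot38q\subset\Sigma$. Apply Corollary~\ref{Cor:key} to these cubes on the whole period. The dilates have bounded overlap, so the last two terms are at most
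\[
\gm\dl\big(\mu(Q\times[a,b])+1\big)+\gm\big(\mu(\Sigma\times[a,b])+1\big).
\]
Using \eqref{Eq:Sigma} and summing over the periods, we arrive at
\[
\mu\big(\tfrac18Q\times I\big)\le\gm\dl D+\gm M\eta D+C_\ve(M+4cD).
\]
Choose $\dl$, which fixes $M$, then $\eta$, then $\ve$, and finally $c$ and $D_o$, so that the right-hand side is less than $\frac128^{-N}D$. This contradicts \eqref{Eq:two-sided} and completes the proof of Proposition~\ref{Prop:decay}.\qed

\section{Proofs of Theorems~\ref{Thm:1}--\ref{Thm:2}}
\subsection{Proof of Theorem~\ref{Thm:1}}
Let $\rho_o>0$ be so small that, for dyadic cubes $Q$ of side at most $\rho_o$ that meet $F$, the cubes $\overline{3Q}$ lie in a fixed compact subset of $E$, and $u(\cdot,\tau)$ oscillates by at most $\epsilon_o$ in $3Q$ for every $\tau$. This is the only place where the size of the modulus of continuity enters.

Let $Q$ be such a cube, of side $l$, with $3Q$ pure at some time $\tau\le t$. Define $\phi$ on the interval $[\tau,t]$. Suppose $q\subset Q$ and $\phi(q)>0$. At each time in $(t_q,t]$ the cube $3q$ is not pure, so $u$ has a zero in it. Hence $|u|\le\epsilon_o$ in $3q\times[t_q,t]$, and Proposition~\ref{Prop:decay} applies to $q$ on $[t_q,t]$. By iteration,
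\[
\phi_{n\ell}\le(1-c)^n\phi(Q).
\]
Fix $s\in(0,1]$ with $1-c\le2^{-\ell s}$. Note that $\phi(q)\ge1$ whenever $3q$ is not pure at time $t$. So the cubes $q\subset Q$ of side $l'$ with this property have total volume at most
\begin{equation}\label{Eq:count}
\gm(l'/l)^s\big(|Q|+\mu(Q\times[0,T])\big).
\end{equation}

Now take a dyadic $l$ with $l\le\min\{\rho,\rho_o\}/(4\sqrt N)<2l$. We may assume $2r<l$, since otherwise \eqref{Eq:thm} is trivial. Take a dyadic $l'\in[r,2r)$, and let $x$ belong to the set in \eqref{Eq:thm}. If $Q\ni x$ has side $l$, then $3Q$ misses $\Gamma(\tau)$ for some $\tau\le t$; being connected, it is pure at that time. If $q\ni x$ has side $l'$, then $3q$ is not pure at time $t$. Summing \eqref{Eq:count} over $Q$ proves \eqref{Eq:thm}.

By \eqref{Eq:thm}, compact subsets of $\Gamma(t)\cap\{\sup_{\tau\le t}d(\cdot,\tau)\ge2\rho\}$ have upper Minkowski dimension at most $N-s$. Taking a countable union gives the bound on the Hausdorff dimension.\qed

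\subsection{Proof of Corollary~\ref{Cor:1}}
Apply \eqref{Eq:thm} with $\rho=r^{s/(\alpha+s)}$, and use the hypothesis on the set $[d(\cdot,0)\le\rho]$. This gives the first estimate, and hence $|\Gamma(t)|=0$. The second estimate follows, as $\chi(x+h,t)=\chi(x,t)$ for a.e.\ $x$ with $d(x,t)>|h|$. Thus the time slices of the enthalpies lie in a compact subset of $L^1_{\loc}(E)$. The equation and the energy estimate make them equicontinuous in time in the sense of distributions, and the Ascoli--Arzel\`a theorem applies.\qed

\subsection{Proof of Theorem~\ref{Thm:2}}
Let $I=[t_1,t_2]$ and $S=\bigcap_{\tau\in I}\Gamma(\tau)$. By \eqref{Eq:thm}, with $t_1$ as the initial time, $|\Gamma(t_2)\setminus S|=0$. Let $g$ be the Lebesgue density of the measure $\lambda=\mu(\,\cdot\times I)$. By \eqref{Eq:balance}, $|\chi(\cdot,t_2)-\chi(\cdot,t_1)|\le g$ a.e. It suffices to show that $g=0$ a.e.\ in $S$.

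Let $x\in S$ be a density point of $S$ at which $\lambda(K_\rho(x))/|K_\rho|\to g(x)<\infty$. Since $u(x,\cdot)=0$ on $I$, we have $u\to0$ uniformly in $K_{4\rho}(x)\times I$ as $\rho\to0$. Fix $m\ge32$ and divide $K_{2\rho}(x)$ into $m^N$ equal cubes. For small $\rho$, each of them contains a point of $S$ in its interior, and so is never pure in $I$. Corollary~\ref{Cor:key} and \eqref{Eq:mass} give
\[
\lambda(K_\rho(x))\le o(\rho^N)+\frac\gm m\big(\lambda(K_{4\rho}(x))+\rho^N\big).
\]
Letting $\rho\to0$ and then $m\to\infty$ yields $g(x)=0$.

Along a finite sequence of times, for a.e.\ $x$, every change of $\chi(x,\cdot)$ therefore ends at $0$ or $1$. All changes but the first have size one. By \eqref{Eq:balance}, their number is at most one plus the Lebesgue density of $\mu(\,\cdot\times[0,T])$ at $x$.\qed

\section{A fractal interface: proof of Theorem~\ref{Thm:3}}
It suffices to treat $N=2$ and then add dummy variables. We construct $u$ and a flux $\mathbf J$, such that
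\begin{equation}\label{Eq:J}
\pl_t\big(u-\nu\mathbf 1_{[u<0]}\big)=\dvg\mathbf J,\qquad\mathbf J\cdot Du\ge C_o|Du|^p,\qquad|\mathbf J|\le C_1|Du|^{p-1}.
\end{equation}
Formula \eqref{Eq:A} then provides $\A$. The geometry is that of the self-similar quasiconformal maps of Gehring \& V\"ais\"al\"a \cite{GV}, run in time.

For a large even integer $m$, set
\[
a=\frac1{10m},\qquad b=\frac1{10\sqrt m},\qquad\lambda=\Big(\frac ab\Big)^{\frac1{p-1}}<1,\qquad h=\lambda b.
\]
In the open right half of the unit disc $B$, place $m/2$ disjoint closed discs $\overline B_b(z_i)$. In the same half disc, place $m/2$ disjoint ellipses $\{(c_i+a\xi_1,h\xi_2):|\xi|\le1\}$. Complete both families by the symmetry $x\mapsto-x$.

By the isotopy extension theorem, there is a smooth family of odd diffeomorphisms $\Psi_\tau=(\psi_\tau,v_\tau)$, $\tau\in[0,1]$, equal to the identity outside a compact subset of $B$, with
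\[
\Psi_0=\mathrm{id},\qquad\Psi_1(z_i+b\xi)=(c_i+a\xi_1,h\xi_2)\quad\text{ for }|\xi|\le1.
\]
By oddness, $\int_Bv_\tau\,\mathrm{d}\xi$ and $|[v_\tau<0]\cap B|$ do not depend on $\tau$. We deduce that
\[
\pl_\tau v_\tau=\dvg\mathbf G_1,\qquad\pl_\tau\mathbf 1_{[v_\tau<0]}=\dvg\mathbf G_2,
\]
with uniformly bounded fields $\mathbf G_i$ supported in $\overline B$. Indeed, if $\mathbf V$ is the velocity field of $\Psi_\tau^{-1}$, then
\[
\pl_\tau\mathbf 1_{[v_\tau<0]}=-\dvg(\mathbf V\mathbf 1_{[v_\tau<0]})+\mathbf 1_{[v_\tau<0]}\dvg\mathbf V.
\]
The last term and $\pl_\tau v_\tau$ are bounded and have mean zero. By Bogovski\u{\i}'s theorem, they are divergences of fields in $W^{1,3}_o(B)\subset L^\infty(B)$.

The discs of generation $n$ are the images of $B$ under the $n$-fold compositions of the maps $\xi\mapsto z_i+b\xi$. Let $\theta_n=\Theta(b^2/a)^n=\Theta10^{-n}$, with $\Theta$ to be chosen. Put $T_n=\sum_{i<n}\theta_i$ and $T_*=\lim T_n<\infty$.

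We define a pair $(\psi,u)$, starting from $(x_1,x_2)$ at $t=0$. Inductively, at time $T_n$ and in each disc of generation $n$, it has the form $(c+a^n\xi_1,h^n\xi_2)$, where $x=z+b^n\xi$ and $z$ is the center. For $t\in[T_n,T_{n+1}]$ we let
\[
(\psi,u)=\big(c+a^n\psi_\tau(\xi),\,h^nv_\tau(\xi)\big),\qquad\tau=(t-T_n)/\theta_n,
\]
in these discs, and leave the pair unchanged elsewhere. For $t\ge T_*$ we take the limit. Both functions are continuous, and Lipschitz in $x$ uniformly in $t$.

The field $\mathbf J_o=(-\pl_2\psi,\pl_1\psi)$ is divergence free, and $\mathbf J_o\cdot Du=\det D(\psi,u)$. At points last modified in step $n$ we have
\[
|Du|\approx\lambda^n,\qquad|\mathbf J_o|\approx(a/b)^n=\lambda^{n(p-1)},\qquad\mathbf J_o\cdot Du\approx\lambda^{np},
\]
with constants independent of $n$ and $\Theta$. During step $n$, set
\[
\mathbf J_1=\frac{b^n}{\theta_n}\big(h^n\mathbf G_1-\nu\mathbf G_2\big)(\xi,\tau)
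\]
in the discs of generation $n$. Set $\mathbf J_1=0$ elsewhere and for $t\ge T_*$. Then $\dvg\mathbf J_1$ is the time derivative of the enthalpy, and $|\mathbf J_1|\le C\lambda^{n(p-1)}/\Theta$.

For large $\Theta$, the flux $\mathbf J=\mathbf J_o+\mathbf J_1$ satisfies \eqref{Eq:J}. This holds across $T_*$ as well, because $\mathbf J$ is bounded and the discs of generation $n$ have total area $\pi(mb^2)^n\to0$.

For $t\ge T_*$, the function $u$ takes both signs in every disc of every generation. Hence $\Gamma(t)$ contains the limiting Cantor set. Its dimension is $\log m/\log(10\sqrt m)$, which tends to $2$ as $m\to\infty$.\qed

\end{document}
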